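# Optimal Inference for the Local Average Treatment Effect beyond the Anderson–Rubin Test

Claude

*Autonomous unpublished manuscript*

## Abstract

With a binary instrumental variable (IV), inference on the local average treatment effect (LATE) rests on the Wald interval when the IV is strong and on the Anderson–Rubin (AR) test when it may be weak. Both are regarded as efficient, yet neither uses the fact that the outcome distributions of compliers are nonnegative. This paper determines what these restrictions are worth for uniformly valid inference with bounded outcomes and discrete covariates. We derive the exact one-sided power envelope at every IV strength, and show that an AR test with a winsorized outcome attains it. When the IV is weak, we compute the worst-case efficiency of the usual AR test. It is at most one half and can be arbitrarily small. When the IV is strong, we derive the sharp bound for confidence limits. It improves on the Wald interval whenever part of the residual variation comes from a region without compliers. We also construct a uniformly valid interval that attains the bound when this region is a union of prespecified cells.

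## 1 Introduction

Under exclusion and monotonicity, a binary IV identifies the average treatment effect on compliers (Imbens and Angrist, 1994; Angrist et al., 1996). Two optimality results support current practice. With a strong IV, the covariate-adjusted Wald estimator attains the semiparametric efficiency bound (Frölich, 2007). With a possibly weak IV, the test of Anderson and Rubin (1949) is uniformly most powerful unbiased in the just-identified Gaussian model (Moreira, 2009), and it is the standard recommendation (Andrews et al., 2019).

The LATE assumptions also imply inequality restrictions on the observed data (Balke and Pearl, 1997; Imbens and Rubin, 1997; Kitagawa, 2015). Imbens and Rubin (1997) pointed out that the Wald estimator ignores them. Cheng et al. (2009) imposed them through empirical likelihood and reported finite-sample gains. A related literature improves precision by downweighting or discarding groups with few compliers. Those methods either change the estimand when effects are heterogeneous (Coussens and Spiess, 2021; Abadie et al., 2024) or lose uniform validity (Hazard and Löwe, 2023). General tests for linear inequality systems can incorporate the restrictions (Fang et al., 2023; Cox et al., 2025), but do not determine the best attainable power. To our knowledge, it has remained open how much a uniformly valid procedure for the LATE itself can gain over the AR test and the Wald interval.

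We answer this question in three steps. First, we derive the power envelope of the nonparametric LATE model along sequences of any IV strength. The optimal test is an AR test in which each residual is capped at a level proportional to the local density of compliers.

Second, we specialize to the weak-IV sequences of Staiger and Stock (1997) and obtain the following.

1. The worst-case efficiency of the AR test has an explicit form. Its values for the two one-sided problems sum to at most one.
2. One test, which does not depend on the alternative, has efficiency tending to one as the level tends to zero.

Third, with a strong IV, we derive the sharp bound for uniformly valid confidence limits and give a feasible procedure that attains it. If complier-free regions account for a share $\omega$ of the Wald variance, the optimal equal-tailed interval is at most $(1-\omega/2)^{1/2}$ times as long as the Wald interval.

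The method builds on known ideas. Bounds based on a least favorable pair in a convex model go back to Donoho and Liu (1991), and Armstrong and Kolesár (2018) use them for confidence limits. Rieder (2000) studies one-sided inference over tangent cones. Our cell selection resembles that of Andrews and Soares (2010). What is new is the explicit solution of the projection problem for the LATE model and its consequences.

**Notation.** Let $[t]_+=\max(t,0)$ and $[t]_-=\max(-t,0)$. Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$ for $\alpha\in(0,1/2)$. We write $\rightsquigarrow$ for convergence in distribution.

## 2 AR tests with transformed outcomes

### 2.1 Data and assumptions under the LATE framework

We observe $n$ independent copies of $(X,Z,D,Y)$ with law $P$. The stratum $X$ takes values in a finite set $\mathcal X$, the IV $Z$ and the treatment $D$ are binary, and $Y\in[0,1]$. The propensity score $e(x)=P(Z=1\mid X=x)$ is unknown. Assumption 1 states the standard conditions.

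**Assumption 1.** There are potential treatments $D(0),D(1)$ and potential outcomes $Y(0),Y(1)\in[0,1]$ such that the following hold.

(i) *Exclusion:* $D=D(Z)$ and $Y=Y(D)$.

(ii) *Random assignment:* $Z$ is independent of $\{D(0),D(1),Y(0),Y(1)\}$ given $X$.

(iii) *Monotonicity:* $D(1)\ge D(0)$.

Compliers are the units with $D(1)>D(0)$. Let $\pi$ be their proportion. When $\pi>0$, let $\tau$ be their average treatment effect.

Write $W=(X,D,Y)$, with generic value $(x,d,y)$, and let $s=2d-1$. Define the measures
$$
Q_z(x,d,\cdot)=P(X=x)\,P(D=d,\,Y\in\cdot\mid X=x,Z=z),\qquad \nu=s\,(Q_1-Q_0).
$$
Under Assumption 1, $\nu(x,d,\cdot)=P\{X=x,\ \text{complier},\ Y(d)\in\cdot\}$, and therefore
$$
\nu\ge0. \tag{1}
$$

Conversely, every law satisfying (1) is compatible with Assumption 1 (Kitagawa, 2015). To see this, give always-takers the part of $Q_0$ on $\{d=1\}$ and never-takers the part of $Q_1$ on $\{d=0\}$. Give compliers the two parts of $\nu$, which have equal mass in each stratum.

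Let $\mathcal P_\epsilon$ be the set of laws satisfying (1) with $P(X=x,Z=z)\ge\epsilon$ for all $(x,z)$.

### 2.2 A family of valid tests

For a bounded function $a$ of $W$, define
$$
\Delta(a)=\int a\,d(Q_1-Q_0)=\int sa\,d\nu,\qquad
R(a)=\min_c\int(a-c)^2dM,\qquad M=\frac{Q_1}{e}+\frac{Q_0}{1-e}.
$$
Here and below, $c$ denotes a function of $x$ alone. The minimizer is $c_a=(1-e)m_1+em_0$, where $m_z(x)=E\{a(W)\mid X=x,Z=z\}$.

For $\beta\in[-1,1]$, let $u_\beta=y-\beta d$, so that $\Delta(u_\beta)=\pi(\tau-\beta)$. We test
$$
H_0(\beta):\ \Delta(u_\beta)\le0,
$$
which states that $\tau\le\beta$ or that there are no compliers. Replacing $(Y,\beta)$ by $(1-Y,-\beta)$ gives the opposite one-sided problem.

**Definition 1 (Uniform validity).** Tests $\phi_n$ of $H_0(\beta_n)$ are uniformly valid if, for every $\epsilon>0$,
$$
\limsup_n\ \sup\{E_P\phi_n:\ P\in\mathcal P_\epsilon\text{ satisfies }H_0(\beta_n)\}\le\alpha .
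$$
Lower confidence limits $L_n$ are uniformly valid if the same bound holds for $P(L_n>\tau)$ over all $P\in\mathcal P_\epsilon$ with $\pi>0$.

**Definition 2 (AR test with outcome $a$).** Let $\hat\Delta$ and $\hat R$ be $\Delta$ and $R$ evaluated at the empirical law. Reject when
$$
T(a)=\frac{\sqrt n\,\hat\Delta(a)}{\{\hat R(a)+n^{-1/4}\}^{1/2}}>z_\alpha .
$$
Set $T(a)=0$ if some combination of $(x,z)$ is unobserved.

The choice $a=u_\beta$ gives the usual one-sided AR test, in its post-stratified and heteroskedasticity-robust form. The term $n^{-1/4}$ only guards against vanishing variances.

Restriction (1) makes many other choices available. Let
$$
\mathcal A_\beta=\{a:\ -1\le a\le2,\ \ sa\le su_\beta\}.
$$
These functions lower the outcomes of treated units and raise those of untreated units. By (1), $\Delta(a)\le\Delta(u_\beta)$ for all $a\in\mathcal A_\beta$. Lemma S1 in the Supplementary Material then shows that each of them gives a uniformly valid test. A transformation loses signal only where it changes the outcomes of compliers, but it can remove noise from all units.

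## 3 Theory at arbitrary IV strength

### 3.1 The optimal transformation

Let $f=d\nu/dM\in[0,1]$ be the relative density of compliers. Define
$$
\rho(\beta)=\sup_{a\in\mathcal A_\beta}\frac{\Delta(a)}{\sqrt{R(a)}},\qquad
v(\beta)=\min_c\int[s(u_\beta-c)]_-^2\,dM .
$$
Every $a\in\mathcal A_\beta$ satisfies
$$
(a-c)^2\ge[s(u_\beta-c)]_-^2, \tag{2}
$$
so $R(a)\ge v(\beta)$. We have $v(\beta)>0$ unless, in every stratum, no treated value of $u_\beta$ falls below an untreated one. Proposition 1 characterizes the best transformation.

**Proposition 1.** Let $P\in\mathcal P_\epsilon$ and $u=u_\beta$, and suppose that $\Delta(u)>0$ and $v(\beta)>0$.

(i) The supremum $\rho(\beta)$ is attained. Any maximizer $a^*$ satisfies, $M$-almost everywhere,
$$
s(a^*-c_{a^*})=\min\Big\{s(u-c_{a^*}),\ \frac{R(a^*)}{\Delta(a^*)}\,f\Big\}. \tag{3}
$$

(ii) The AR choice $u$ is a maximizer if and only if, $M$-almost everywhere,
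$$
s(u-c_u)\le\frac{R(u)}{\Delta(u)}\,f. \tag{4}
$$

By (3), the optimal outcome is winsorized from above for treated units and from below for untreated units. The cap is tightest where compliers are scarce.

The right-hand side of (4) equals $R(u)(f/\pi)/(\tau-\beta)$. With a strong IV, the relevant values of $\tau-\beta$ are of order $n^{-1/2}$, so (4) is restrictive only where $f$ is nearly zero. With a weak IV, they are of order one, and (4) can fail even when $f$ is positive everywhere.

### 3.2 The power envelope

Theorem 1 shows that no test, of any form, improves on the best test in Definition 2.

**Theorem 1.** Let $P_n\in\mathcal P_\epsilon$ violate $H_0(\beta_n)$. Let $\rho_n$, $v_n$ and $a_n^*$ be the quantities above at $(P_n,\beta_n)$, and suppose that $\liminf_n v_n>0$.

(i) The test based on $T(a_n^*)$ is uniformly valid and has power $\Phi(\sqrt n\rho_n-z_\alpha)+o(1)$ under $P_n$.

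(ii) Every uniformly valid sequence of tests satisfies
$$
E_{P_n}\phi_n\le\Phi(\sqrt n\rho_n-z_\alpha)+o(1).
$$

(iii) Suppose that $\sqrt n\rho_n$ has a finite positive limit and that a uniformly valid $\phi_n$ attains the bound in (ii). Then $\phi_n-1\{T(a^*_n)>z_\alpha\}\to0$ in $P_n$-probability.

Theorem 1 requires neither smoothness nor a lower bound on the first stage. The least favorable null law in its proof has the same propensity score as $P_n$, so knowing the design does not raise the envelope.

Part (iii) reconciles the theorem with the classical optimality of the AR test. A test that matches the AR test at an alternative satisfying (4) has the same limiting power as the AR test at all contiguous alternatives. A gain at any of those alternatives therefore requires a loss at the first one.

## 4 Theory under weak IVs

### 4.1 Efficiency of the AR test

Fix $\beta\in(-1,1)$ and a propensity score with values in $(0,1)$. Let the complier proportion be $\pi_n=\lambda/\sqrt n$ with $\lambda>0$. Among noncompliers, let $W$ have a fixed law $Q$ that gives positive mass to every stratum. Among compliers, let $\{X,Y(1),Y(0)\}$ have a fixed law $C$ with $\tau>\beta$, and let $C_d$ be the law of $\{X,d,Y(d)\}$. Then
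$$
Q_z=(1-\pi_n)Q+\pi_nC_z .
$$

Let $M_0=Q/\{e(1-e)\}$, and define $R_0$ as $R$ with $M_0$ in place of $M$. Set
$$
\gamma(a)=\frac{\int a\,d(C_1-C_0)}{\sqrt{R_0(a)}},\qquad \gamma^*=\sup_{a\in\mathcal A_\beta}\gamma(a),
$$
$$
\kappa_L=\frac{\min_c\int[s(u_\beta-c)]_-^2dM_0}{R_0(u_\beta)},\qquad
\kappa_U=\frac{\min_c\int[s(u_\beta-c)]_+^2dM_0}{R_0(u_\beta)} .
$$

We call $\gamma(u_\beta)^2/\gamma^{*2}$ the efficiency of the AR test. It is the ratio of the values of $\lambda^2$ at which the optimal test and the AR test reach the same power. Theorem 2 gives its worst case.

**Theorem 2.** Suppose that $R_0(u_\beta)$, $\kappa_L$ and $\kappa_U$ are positive.

(i) The limiting power envelope is $\Phi(\lambda\gamma^*-z_\alpha)$. The limiting power of the AR test is $\Phi\{\lambda\gamma(u_\beta)-z_\alpha\}$.

(ii) The minimum over $C$ of the efficiency of the AR test equals $\kappa_L$. For the opposite one-sided problem it equals $\kappa_U$. If $Q$ has no atoms, these are also the infima over complier laws for which $C_0$ and $C_1$ have bounded densities with respect to $Q$.

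(iii) $\kappa_L+\kappa_U\le1$.

Thus every noncomplier law covered by the theorem admits alternatives against which the AR test needs at least twice the concentration parameter of the optimal test. Section 6 shows that this factor is unbounded.

### 4.2 A test that does not depend on the alternative

The optimal outcome depends on $(Q,C)$. This dependence can be removed at a cost that vanishes at small levels.

Consider the nonnegative, rational-valued functions $b$ that are dyadic step functions of $y$ for each $(x,d)$. Clip each $u_\beta-sb$ to $[-1,2]$, and list the resulting elements of $\mathcal A_\beta$ as $a_1,a_2,\ldots$. Let $J=\lceil\log(1/\alpha)\rceil$. The *combined test* rejects when $\max_{j\le J}T(a_j)>z_{\alpha/J}$.

**Proposition 2.** The combined test is uniformly valid. In the setting of Theorem 2, for each $\eta>0$ there is $\alpha_0>0$ such that the following holds for all $\alpha<\alpha_0$ and $\lambda\ge z_\alpha/\gamma^*$. At IV strength $(1+\eta)\lambda$, the power of the combined test is at least $\Phi(\lambda\gamma^*-z_\alpha)+o(1)$.

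The efficiency of the combined test therefore tends to one as $\alpha\to0$, for every $(Q,C)$. The efficiency of the AR test does not depend on $\alpha$.

## 5 Theory under strong IVs

### 5.1 The sharp bound for confidence limits

Now fix $P\in\mathcal P_\epsilon$ with $\pi>0$ and $|\tau|<1$, and let $u=u_\tau$. The Wald estimator has asymptotic variance $V_W/\pi^2$, where $V_W=R(u)$. For a set $A$, define
$$
V_L(A)=\min_c\Big\{\int_{A^c}(u-c)^2dM+\int_A[s(u-c)]_-^2dM\Big\}. \tag{5}
$$
Define $V_U(A)$ in the same way with $[\,\cdot\,]_+$. Let $V_L$ and $V_U$ be their values at the complier-free region $A^*=\{f=0\}$. Theorem 3 identifies them as the relevant variances for confidence limits.

**Theorem 3.** If $V_L>0$, every uniformly valid lower limit satisfies
$$
\limsup_nP\{\sqrt n(\tau-L_n)<b\}\le\Phi\big(\pi b/\sqrt{V_L}-z_\alpha\big)\qquad\text{for all }b>0 .
$$
The analogous statement holds for upper limits with $V_U$. Moreover, with $\omega=\int_{A^*}(u-c_u)^2dM/V_W$,
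$$
\frac{\sqrt{V_L}+\sqrt{V_U}}{2\sqrt{V_W}}\le\sqrt{1-\omega/2}. \tag{6}
$$

The left-hand side of (6) is the length of an interval attaining both bounds, relative to the Wald interval. If $M(A^*)=0$, then $V_L=V_U=V_W$ and the Wald limits are optimal.

Theorem 3 also determines when strata without compliers can be discarded. Suppose that $A^*$ consists of whole strata. An oracle who discards them obtains the variance in (5) without the second integral. This integral can be made zero for both limits if and only if each discarded stratum has a single treatment status or a constant value of $u$. In all other cases, no uniformly valid pair of limits matches the oracle.

### 5.2 A procedure that attains the bound

Fix a finite partition of $\mathcal X\times\{0,1\}\times[0,1]$ into cells. For example, the cells may be the strata, possibly crossed with treatment status and outcome bins. Set aside the first $m$ units as a pilot sample, where $m\to\infty$ and $m/n\to0$.

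**Definition 3 (Winsorized AR limit).**

1. From the pilot sample, compute the Wald estimate $\hat\tau=\hat\Delta(y)/\hat\Delta(d)$, clipped to $[-1,1]$. Let $\hat A$ be the union of the cells $B$ with $\hat\Delta(s1_B)\le m^{-1/4}$.
2. Let $\hat c\in[-1,2]^{\mathcal X}$ minimize the pilot-sample version of the objective in (5), with $(\hat\tau,\hat A)$ in place of $(\tau,A)$.
3. Set $\tilde y=\min\{y,\hat c(x)+\hat\tau\}$ for treated units in $\hat A$, and $\tilde y=\max\{y,\hat c(x)\}$ for untreated units in $\hat A$. Set $\tilde y=y$ for all other units.
4. Using the remaining $n-m$ units, report $\hat L_n=\inf\{\beta\in[-1,1]:T(\tilde y-\beta d)\le z_\alpha\}$, with $\inf\emptyset=1$.

If a pilot quantity is undefined, take $\tilde y=y$. The upper limit is defined symmetrically.

**Theorem 4.** (i) The limit $\hat L_n$ is uniformly valid, with no restriction on IV strength.

(ii) Fix $P$ as in Section 5.1 with $V_L>0$. Let $A_0$ be the union of the cells with $\nu(B)=0$, and let $V=V_L(A_0)$. Then $V_L\le V\le V_W$ and
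$$
\sqrt n(\tau-\hat L_n)\rightsquigarrow\mathcal N\big(z_\alpha\sqrt V/\pi,\ V/\pi^2\big).
$$
In particular, $\hat L_n$ attains the bound in Theorem 3 whenever $A^*$ is a union of cells up to an $M$-null set.

For an outcome with a known finite support, singleton cells give the optimal limit at every such $P$. Unlike in a conventional pretest, selection errors cannot cause undercoverage, because every possible $\tilde y$ gives a valid test.

Selection errors can affect length. Along sequences in which a cell has a small positive complier mass, the interval can be much longer than the Wald interval. To cap this loss, one can report the larger of $\hat L_n$ at level $\alpha-\alpha'$ and the usual AR limit at level $\alpha'$.

## 6 Numerical illustration

Consider one stratum with $\beta=0$. Among noncompliers, let $Y$ be uniform on $[0,1]$ and independent of $D$, and let $r$ be the proportion of always-takers. Then
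$$
\kappa_L=\kappa_U=4\min_{0\le c\le1}\{rc^3+(1-r)(1-c)^3\}=\frac{4r(1-r)}{(\sqrt r+\sqrt{1-r})^2},
$$
which tends to zero with $r$.

The loss does not require degenerate complier laws. Take $r=1/2$. Among compliers, let $Y(1)$ be uniform on $[0.5,0.6]$ and $Y(0)$ uniform on $[0.4,0.5]$. Winsorizing treated outcomes at $0.6$ and untreated outcomes at $0.4$ leaves the signal unchanged. It multiplies the variance by $12\{1/24+0.1^3/3+0.4\times0.1^2\}=0.552$, so the efficiency of the AR test is at most $0.552$.

For a strong IV, suppose that $\tau=0$ and that $A^*$ consists of strata with the noncomplier law above. The relative length in (6) then equals $\{1-\omega(1-\kappa_L)\}^{1/2}$. Table 1 evaluates the two formulas.

**Table 1.** Exact asymptotic comparisons in the uniform example.

| Proportion $r$ of always-takers | 0.5 | 0.2 | 0.1 | 0.02 |
|---|---|---|---|---|
| Weak IV: worst-case efficiency of the AR test | 0.500 | 0.356 | 0.225 | 0.061 |
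| Strong IV, $\omega=0.8$: optimal length relative to Wald | 0.775 | 0.696 | 0.616 | 0.499 |

## 7 Discussion

We determined the first-order value of the LATE inequality restrictions for uniformly valid inference. At every IV strength, all of the available gain comes from winsorizing the outcome before applying the AR test. Table 2 collects the comparisons.

**Table 2.** Usual and optimal inference on the LATE.

| | Usual AR or Wald | Optimal |
|---|---|---|
| Outcome used | $Y-\beta D$ | Winsorized as in (3) |
| Noncentrality under a weak IV | $\lambda\gamma(u_\beta)$ | $\lambda\gamma^*$ |
| Variance for the lower limit under a strong IV | $V_W/\pi^2$ | $V_L/\pi^2$ |
| Valid for the Wald ratio when (1) fails | Yes | Not in general |

The results have three limitations. Under a weak IV and a fixed level, the envelope is attained one alternative at a time. Under a strong IV, coverage is uniform but optimal length is a pointwise property. Finally, we have not treated unbounded outcomes, continuous covariates or dependent units.

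## References

Abadie, A., Gu, J. and Shen, S. (2024). Instrumental variable estimation with first-stage heterogeneity. *Journal of Econometrics* 240.

Anderson, T. W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. *Annals of Mathematical Statistics* 20.

Andrews, D. W. K. and Soares, G. (2010). Inference for parameters defined by moment inequalities using generalized moment selection. *Econometrica* 78.

Andrews, I., Stock, J. H. and Sun, L. (2019). Weak instruments in instrumental variables regression: theory and practice. *Annual Review of Economics* 11.

Angrist, J. D., Imbens, G. W. and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. *Journal of the American Statistical Association* 91.

Armstrong, T. B. and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* 86.

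Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. *Journal of the American Statistical Association* 92.

Cheng, J., Small, D. S., Tan, Z. and Ten Have, T. R. (2009). Efficient nonparametric estimation of causal effects in randomized trials with noncompliance. *Biometrika* 96.

Coussens, S. and Spiess, J. (2021). Improving inference from simple instruments through compliance estimation. arXiv:2108.03726.

Cox, G., Shi, X. and Shimizu, Y. (2025). Testing inequalities linear in nuisance parameters. arXiv:2510.27633.

Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. *Annals of Statistics* 19.

Fang, Z., Santos, A., Shaikh, A. M. and Torgovitsky, A. (2023). Inference for large-scale linear systems with known coefficients. *Econometrica* 91.

Frölich, M. (2007). Nonparametric IV estimation of local average treatment effects with covariates. *Journal of Econometrics* 139.

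Hazard, Y. and Löwe, S. (2023). Improving LATE estimation in experiments with imperfect compliance. Working paper.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. *Econometrica* 62.

Imbens, G. W. and Rubin, D. B. (1997). Estimating outcome distributions for compliers in instrumental variables models. *Review of Economic Studies* 64.

Kitagawa, T. (2015). A test for instrument validity. *Econometrica* 83.

Moreira, M. J. (2009). Tests with correct size when instruments can be arbitrarily weak. *Journal of Econometrics* 152.

Rieder, H. (2000). One-sided confidence about functionals over tangent cones. Discussion paper.

Staiger, D. and Stock, J. H. (1997). Instrumental variables regression with weak instruments. *Econometrica* 65.

# Supplementary Material

Section S1 records identities and a lemma. Sections S2, S3 and S4 prove the results of Sections 3, 4 and 5.

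## S1 Identities and a lemma

Let $k=Z/e(X)-(1-Z)/\{1-e(X)\}$ and $g_a=k\{a(W)-c_a(X)\}$. Conditioning on $(X,Z)$ gives, for bounded $a$ and $b$,
$$
E(kb)=\Delta(b),\qquad E(k^2b)=\int b\,dM,\qquad E(g_a\mid X,Z)=m_1(X)-m_0(X). \tag{S1}
$$
Hence $Eg_a=\Delta(a)$ and $Eg_a^2=R(a)$.

The function $a-c_a$ is orthogonal in $L^2(M)$ to all functions of $x$, and $\sqrt R$ is a seminorm. In the definitions of $v$, $\kappa_L$ and $V_L(A)$, clipping $c$ to $[-1,2]$ does not increase the objective. We therefore take all minimizers in that range.

**Lemma S1.** Let $P_n\in\mathcal P_\epsilon$, and let $a_n$ be nonrandom with $|a_n|\le3$. Write $\Delta_n$ and $R_n$ for $\Delta(a_n)$ and $R(a_n)$ under $P_n$, and let $S_n=n^{-1/2}\sum_i(g_{a_n,i}-\Delta_n)$. Then
$$
\sqrt n\{\hat\Delta(a_n)-\Delta_n\}=S_n+O_P(n^{-1/2}),\qquad \hat R(a_n)=R_n+O_P(n^{-1/2}). \tag{S2}
$$

(i) If $\Delta_n\le0$, then $\limsup_nP_n\{T(a_n)>z_\alpha\}\le\alpha$.

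(ii) If $\Delta_n\ge0$ and $\liminf_nR_n>0$, then $P_n\{T(a_n)>z_\alpha\}=\Phi(\sqrt n\Delta_n/\sqrt{R_n}-z_\alpha)+o(1)$.

Because the sequences are arbitrary, (i) holds uniformly over $P$ and $a$.

*Proof.* Both $\Delta$ and $R$ are rational functions of the finitely many moments $E[1\{X=x,Z=z\}a^j]$, $j=0,1,2$. Their first two derivatives are bounded where all the probabilities $P(X=x,Z=z)$ exceed $\epsilon/2$. The sample moments have errors $O_P(n^{-1/2})$, so a Taylor expansion gives the second part of (S2). The linear term for $\hat\Delta$ is the sample mean of
$$
\frac Ze(a-m_1)-\frac{1-Z}{1-e}(a-m_0)+m_1-m_0-\Delta(a)=g_a-\Delta(a).
$$
This gives the first part.

For (i), let $\sigma_n^2=R_n+n^{-1/4}$. By (S2), $T(a_n)\le S_n/\sigma_n+o_P(1)$. Take any subsequence along which $\operatorname{var}(S_n)/\sigma_n^2$ converges to some $\sigma^2\in[0,1]$. If $\sigma=0$, then $S_n/\sigma_n=o_P(1)$. If $\sigma>0$, then $n\operatorname{var}(S_n)\to\infty$ and the summands are bounded, so Lindeberg's theorem gives $S_n/\sigma_n\rightsquigarrow\mathcal N(0,\sigma^2)$. In either case the limiting rejection probability is at most $\alpha$.

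For (ii), take any subsequence along which $\sqrt n\Delta_n/\sqrt{R_n}$ converges in $[0,\infty]$. If the limit is infinite, both sides tend to one. Otherwise $\operatorname{var}(S_n)/R_n=1-\Delta_n^2/R_n\to1$, and $T(a_n)-\sqrt n\Delta_n/\sqrt{R_n}\rightsquigarrow\mathcal N(0,1)$. ∎

## S2 Proofs of the results in Section 3

### Proof of Proposition 1

**Existence.** The set $\mathcal A_\beta$ is bounded, closed and convex in $L^2(M)$, so it is weakly compact. The functional $\Delta(a)=\int saf\,dM$ is weakly continuous. The functional $R$ is weakly lower semicontinuous and at least $v(\beta)>0$. Since $\rho(\beta)>0$, any weak limit point of a maximizing sequence is a maximizer.

**First-order conditions.** Let $a$ be a maximizer, and define
$$
\theta=\Delta(a)/R(a),\qquad h=f-\theta s(a-c_a).
$$

We first note that $a$ also maximizes the ratio over all bounded $a'$ with $sa'\le su$. Clipping such an $a'$ to $[-1,2]$ gives an element of $\mathcal A_\beta$. Clipping does not decrease $sa'$, so it does not decrease $\Delta$. It does not increase $R$, because clipping $a'$ and $c$ together does not increase $|a'-c|$.

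Let $b$ be bounded with $s(a+tb)\le su$ for small $t>0$. Differentiating the ratio at $t=0$ gives
$$
\Delta(b)-\theta\int b(a-c_a)\,dM=\int sbh\,dM\le0 .
$$
The choice $b=-s1\{h<0\}$ shows that $h\ge0$. The choice $b=u-a$ shows that $\int s(u-a)h\,dM\le0$, and this integrand is nonnegative. Therefore
$$
h\ge0\quad\text{and}\quad(u-a)h=0\qquad M\text{-almost everywhere}. \tag{S3}
$$
Together with $sa\le su$, this is (3). Taking $a=u$ shows that (4) is necessary in part (ii).

**Sufficiency of (4).** Define $\theta$ and $h$ at $a=u$, so that (4) reads $h\ge0$. For any $a'\in\mathcal A_\beta$,
$$
\Delta(a')-\theta\int(a'-c_{a'})(u-c_u)\,dM=\int sa'h\,dM\le\int suh\,dM=\Delta(u)-\theta R(u)=0 .
$$
The Cauchy–Schwarz inequality now gives $\Delta(a')/\sqrt{R(a')}\le\theta\sqrt{R(u)}=\Delta(u)/\sqrt{R(u)}$. ∎

### Proof of Theorem 1

Part (i) follows from Lemma S1. For part (ii), it suffices to consider subsequences along which $\sqrt n\rho_n\to\ell\in[0,\infty]$. The case $\ell=\infty$ is trivial, so let $\ell<\infty$. We drop the index $n$ from $a=a_n^*$, $\rho$, $\theta$ and $h$.

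**A least favorable null law.** We have $|g_a|\le3/\epsilon$ and $\theta=\rho/\sqrt{R(a)}=O(n^{-1/2})$. We also have $E(\theta g_a)=E(\theta^2g_a^2)=\rho^2$. For large $n$, we can therefore define a law $P_n'$ by
$$
\frac{dP_n'}{dP_n}=\frac{1-\theta g_a}{1-\rho^2}.
$$

By (S1), $E(g_a\mid X,Z)$ does not depend on $Z$. Hence $P_n'$ has the same propensity score as $P_n$. Applying (S1) under both laws gives, for every bounded $b$,
$$
\Delta_{P_n'}(b)=\frac{\Delta(b)-\theta\int b(a-c_a)\,dM}{1-\rho^2}=\frac{\int sbh\,dM}{1-\rho^2}.
$$
The measure $\nu$ of $P_n'$ is thus $hM/(1-\rho^2)$, which is nonnegative by (S3). It follows that $P_n'\in\mathcal P_{\epsilon/2}$ for large $n$. The second part of (S3) gives
$$
\Delta_{P_n'}(u_{\beta_n})=\Delta_{P_n'}(a)=\frac{\Delta(a)-\theta R(a)}{1-\rho^2}=0. \tag{S4}
$$
So $P_n'$ satisfies $H_0(\beta_n)$, and $\limsup_nE_{P_n'}\phi_n\le\alpha$. This is the only use of uniform validity in the proof.

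**The likelihood ratio.** Write $dP_n'/dP_n=1-\zeta$. Under $P_n$, the variable $\zeta$ has mean zero and variance $\rho^2/(1-\rho^2)$, and it is uniformly $O(n^{-1/2})$. The likelihood ratio $\Lambda_n=\prod_i(1-\zeta_i)$ therefore satisfies
$$
\log\Lambda_n=-\sum_i\zeta_i-\frac12\sum_i\zeta_i^2+o_P(1)\rightsquigarrow\mathcal N(-\ell^2/2,\ \ell^2).
$$
Let $K=\exp(\ell z_\alpha-\ell^2/2)$. Then
$$
E_{P_n}\phi_n-KE_{P_n'}\phi_n=E_{P_n}\{\phi_n(1-K\Lambda_n)\}\le E_{P_n}[1-K\Lambda_n]_+\to\Phi(\ell-z_\alpha)-K\alpha. \tag{S5}
$$
This proves (ii).

**Proof of (iii).** If $\phi_n$ attains the bound, the gap in the inequality in (S5) tends to zero. This gap equals
$$
E_{P_n}\big\{\,|\phi_n-1\{K\Lambda_n<1\}|\cdot|1-K\Lambda_n|\,\big\}.
$$
For $\ell>0$, the limit law of $\Lambda_n$ has no atoms. Hence $\phi_n-1\{K\Lambda_n<1\}\to0$ in probability. By (i), the same holds for the test based on $T(a_n^*)$. ∎

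## S3 Proofs of the results in Section 4

### Proof of Theorem 2

Write $u=u_\beta$ and $v_0=\kappa_LR_0(u)>0$.

**Part (i).** The measure $M$ converges to $M_0$ in total variation. Hence $v_n\to v_0$, and $R(a)\to R_0(a)$ uniformly over $\mathcal A_\beta$. Also $\sqrt n\Delta(a)=\lambda\int a\,d(C_1-C_0)$. Therefore $\sqrt n\rho_n\to\lambda\gamma^*$, and the claims follow from Theorem 1 and Lemma S1(ii).

**Part (ii).** For $a\in\mathcal A_\beta$, the numerator of $\gamma(a)$ is at most $\tau-\beta$, and $R_0(a)\ge v_0$ by (2). The efficiency is thus at least $v_0/R_0(u)=\kappa_L$.

For the reverse inequality, let $c$ attain the minimum defining $\kappa_L$, and let $S$ be a set that carries both $C_0$ and $C_1$. Define
$$
a=u\ \text{ on }S,\qquad a=c+s\min\{s(u-c),0\}\ \text{ off }S .
$$
Then $a\in\mathcal A_\beta$, the numerator of $\gamma(a)$ equals $\tau-\beta$, and $R_0(a)\le v_0+9M_0(S)$. Hence
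$$
\frac{\gamma(u)^2}{\gamma^{*2}}\le\kappa_L+\frac{9M_0(S)}{R_0(u)} .
$$
Since $\beta<1$ and $Q$ has countably many atoms, there are points $(x,1,y_1)$ and $(x,0,y_0)$ that are not atoms and satisfy $y_1-y_0>\beta$. Placing all compliers at these points gives $M_0(S)=0$, so the minimum is $\kappa_L$.

Now suppose that $Q$ has no atoms. Because $\kappa_U>0$, some stratum contains a treated set $S_1$ and an untreated set $S_0$, both of positive $Q$-measure, with $\inf_{S_1}u>\sup_{S_0}u$. Let $C_d$ be $Q$ conditioned on a subset of $S_d$ of small positive measure. These laws have bounded densities, they give $\tau>\beta$, and $M_0(S)$ can be made arbitrarily small.

The statements for $\kappa_U$ follow by symmetry.

**Part (iii).** Use the minimizer defining $R_0(u)$ in both numerators, and apply $[t]_-^2+[t]_+^2=t^2$. ∎

### Proof of Proposition 2

Uniform validity follows from Lemma S1(i) and the union bound.

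Fix $a\in\mathcal A_\beta$. The function $s(u_\beta-a)$ is nonnegative, so it is a limit in $L^2(Q+C_0+C_1)$ of nonnegative rational dyadic step functions. Clipping is a contraction that fixes $a$. Hence $a$ is a limit of elements of the list, and $\sup_j\gamma(a_j)=\gamma^*$.

Choose $j$ with $(1+\eta)\gamma(a_j)\ge(1+\eta/2)\gamma^*$. As $\alpha\to0$, we have $J\to\infty$ and $z_{\alpha/J}/z_\alpha\to1$. For small $\alpha$, therefore, $j\le J$ and $z_{\alpha/J}\le(1+\eta/2)z_\alpha$. When $\lambda\gamma^*\ge z_\alpha$, it follows that
$$
(1+\eta)\lambda\gamma(a_j)-z_{\alpha/J}\ge(1+\eta/2)(\lambda\gamma^*-z_\alpha)\ge\lambda\gamma^*-z_\alpha .
$$
Lemma S1(ii), applied to $a_j$ at level $\alpha/J$, completes the proof. ∎

## S4 Proofs of the results in Section 5

### Proof of Theorem 3

**Nondegeneracy.** We first show that $v(\tau)>0$. Otherwise $s(u-c)\ge0$ almost everywhere for some $c$. Since $\int s(u-c)f\,dM=\Delta(u)=0$, this forces $u=c$ on $\{f>0\}$. Then $V_L=0$, a contradiction.

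Let $\beta_n=\tau-b/\sqrt n$. By continuity $v(\beta_n)\to v(\tau)$, so the conditions of Theorem 1 hold with $P_n=P$.

**Bounding the envelope.** The maximizer $a_n$ satisfies $0<\Delta(a_n)\le\Delta(u_{\beta_n})=\pi b/\sqrt n$. Hence
$$
\int|u_{\beta_n}-a_n|\,f\,dM=\Delta(u_{\beta_n})-\Delta(a_n)\to0 .
$$
Thus $a_n\to u$ in $M$-measure on $\{f>0\}$, and also in $L^2$ on that set because the functions are bounded. Applying (2) on $A^*$ gives $R(a_n)\ge V_L-o(1)$. Therefore $\limsup_n\sqrt n\rho_n\le\pi b/\sqrt{V_L}$.

**From tests to limits.** The laws $P_n'$ in the proof of Theorem 1 converge to $P$ in total variation, so their complier proportions are eventually positive. By (S4), their LATE equals $\beta_n$. The test $\phi_n=1\{L_n>\beta_n\}$ thus satisfies $\limsup_nE_{P_n'}\phi_n\le\alpha$, and (S5) gives the stated bound.

**Proof of (6).** Taking $c=c_u$ in both $V_L$ and $V_U$ gives $V_L+V_U\le(2-\omega)V_W$. Inequality (6) follows from concavity of the square root. ∎

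### Proof of Theorem 4

Let $a=\tilde y-\tau d$. Given the pilot sample, $a$ is nonrandom, with $|a|\le3$ and $sa\le su_\tau$. In particular, $\Delta(a)\le0$.

**Part (i).** The event $\hat L_n>\tau$ implies $T(a)>z_\alpha$. Lemma S1(i) bounds its conditional probability by $\alpha+o(1)$, uniformly over $P\in\mathcal P_\epsilon$ and over pilot samples.

**Part (ii).** The quantity $V_L(A)$ decreases as $A$ grows, and $A_0\subset A^*$ up to a null set. This gives $V_L\le V\le V_W$.

For each cell, the pilot estimate satisfies $\hat\Delta(s1_B)=\nu(B)+O_P(m^{-1/2})$. Hence $\hat A=A_0$ with probability tending to one, and we work on this event. Then $a=u$ off $A_0$, so $\Delta(a)=0$.

Let $H(c,\beta)$ be the objective in (5) with $u_\beta$ and $A_0$. Its integrand is bounded and Lipschitz in $(c,\beta)$ on a compact set, so its pilot version converges uniformly in probability. Since $\hat\tau\to\tau$ in probability, we obtain $H(\hat c,\hat\tau)\to V$ in probability. By the construction of $\tilde y$,
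$$
\int(\tilde y-\hat\tau d-\hat c)^2dM=H(\hat c,\hat\tau).
$$
Hence $R(a)\le V+o_P(1)$. Inequality (2) uses only $sa\le su$, and applying it on $A_0$ gives $R(a)\ge V$. Applying (S2) and Lindeberg's theorem to the main sample, conditionally on the pilot sample, yields
$$
\sqrt n\,\hat\Delta(a)\rightsquigarrow\mathcal N(0,V),\qquad\hat R(a)=V+o_P(1).
$$

Finally, write $\beta=\tau+t/\sqrt n$. The condition $T(\tilde y-\beta d)\le z_\alpha$ is equivalent to
$$
t\,\hat\Delta(d)\ge\sqrt n\,\hat\Delta(a)-z_\alpha\Big[\frac n{n-m}\big\{\hat R(\tilde y-\beta d)+(n-m)^{-1/4}\big\}\Big]^{1/2}.
$$
The right-hand side is $O_P(1)$ uniformly over $\beta\in[-1,1]$. Because $\hat R^{1/2}$ is a seminorm, it equals $\sqrt n\hat\Delta(a)-z_\alpha\sqrt V+o_P(1)$ uniformly over bounded $t$. Since $\hat\Delta(d)\to\pi>0$ in probability and $|\tau|<1$, we conclude that
$$
\sqrt n(\hat L_n-\tau)=\frac{\sqrt n\,\hat\Delta(a)-z_\alpha\sqrt V}{\pi}+o_P(1),
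$$
which gives the stated limit. ∎
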